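\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Ge}{\mathbb{G}}
\newcommand{\Te}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\sot}{\mathrm{SO}(3)}
\newcommand{\sod}{\mathrm{SO}(2)}
\newcommand{\ode}{\mathrm{O}(2)}
\newcommand{\Cl}{\mathfrak{I}}
\newcommand{\Cmin}{\mathcal{C}_{\min}}
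\newcommand{\Cmax}{\mathcal{C}_{\max}}

\begin{document}

\title{Symmetry classes for even-order tensors: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olive and Auffray showed that a space of tensors of order $2n\geq 6$ on $\RR^3$
has either the $4n+2$ symmetry classes of completely symmetric tensors or the
$4n+5$ classes of tensors without index symmetry. Their proof combines the
isotropy classes of all irreducible representations of $\sot$ with a table of
intersections of closed subgroups in arbitrary relative position. We give a
short proof that needs neither. Each class that occurs is realized by a tensor
with at most three harmonic components, each given by a product of linear forms.
The other classes are excluded by rotating about a single axis. The theorems on
coupling and proper constitutive tensors follow. Orders two and four are also
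settled; at order four there is a third possibility, with eleven classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivation}

A linear constitutive law is a tensor, and the anisotropy of the law is measured
by the group of rotations that fix this tensor. Anyone who models a material, or
implements a law numerically, needs to know which groups are possible. Gradient
theories such as Mindlin's \cite{Min65} involve tensors of order six, eight or
more, so one wants an answer that is uniform in the order.

\subsubsection*{Symmetry classes of constitutive tensors}

Forte and Vianello \cite{FV96} proved that elasticity tensors fall into eight
classes. Their method, applied to one space at a time, gave twelve classes for
photoelasticity \cite{FV97} and for flexoelectricity \cite{LH11}. The general
rule is due to Olive and Auffray \cite{OA13}: from order six on, only two lists
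occur at each even order, and the longer one occurs exactly when the harmonic
decomposition has a term of odd order.

\subsubsection*{The cost of the clips approach}

The only proof of this rule that we know is that of \cite{OA13}. It has two
substantial inputs:
\begin{enumerate}
\item the isotropy classes of every irreducible representation of $\sot$, found
by Michel \cite{Mic80} and by Ihrig and Golubitsky \cite{IG84};
\item the table of \emph{clips}, which lists the classes of $H\cap gKg^{-1}$ for
closed subgroups $H,K$ and all rotations $g$.
\end{enumerate}
The table is then applied repeatedly along the harmonic decomposition. It goes
back to Chossat and Guyard \cite{CG94} and rests on a long geometric case
analysis; a detailed account, which corrects some entries of \cite{OA13}, is in
\cite{Oli19}. Another general tool is Michel's criterion on dimensions of
fixed-point spaces. Lin et al.\ \cite{Lin26} show that it is sufficient when all
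nonzero multiplicities exceed three, but in our spaces the top multiplicity is
one.

\subsubsection*{A direct approach}

Both inputs can be dropped. Three polynomials of degree at most six realize the
polyhedral groups at all orders $2n\geq6$ at once. For the remaining proper
subgroups, one harmonic component is spent on fixing an axis, and the problem
becomes a computation with phases of complex numbers. Subgroups in arbitrary
relative position never have to be intersected.

The ingredients are classical, and our contribution is to show that they
suffice. The coordinates of Lemma~\ref{lem:coord} are the Cartan decomposition,
which is used in \cite{FV96} together with the removal of a phase by a rotation.
Lemma~\ref{lem:exclude}(a) is Hermann's theorem \cite{Her34,Her45}; see
\cite{Auf08} for a derivation with the same tools. Describing harmonic tensors by
products of linear forms is the Maxwell--Sylvester construction
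\cite{Bac70,OKDD}, and the polyhedral invariants go back to Klein \cite{Kle84}.
Maximality arguments like that of Lemma~\ref{lem:single} are common in
bifurcation theory \cite{IG84}. Cutting a dihedral group down to a cyclic one, by
$\sod$ or by a second dihedral group, is already a step in \cite{OA13}.

\subsection{Organization of the paper}

Section~\ref{s:main} states the results, and Section~\ref{s:frame} recalls the
three textbook facts on which the proofs rely. Section~\ref{s:harm} contains four
short lemmas, from which the theorems are read off in Section~\ref{s:const}.

\section{Main results}\label{s:main}

\subsection{Constitutive tensor spaces}

Let $\Ge^p=\otimes^p\RR^3$, with the usual action of $\sot$. Let
$\Sy^p\subseteq\Ge^p$ be the space of completely symmetric tensors and
$\HH^p\subseteq\Sy^p$ the space of traceless ones, called \emph{harmonic}. As in
\cite{OA13}, a \emph{tensor space} of order $2n$ is an $\sot$-stable subspace
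$\Te^{2n}$ with
\[
\Sy^{2n}\subseteq\Te^{2n}\subseteq\Ge^{2n}.
\]
It has a harmonic decomposition $\Te^{2n}\simeq\bigoplus_k\alpha_k\HH^k$. Such a
sum is \emph{even-harmonic} (EH) if $\alpha_k=0$ for all odd $k$.

A \emph{state space} of order $p$ is a stable subspace $\EE$ with
$\HH^p\subseteq\EE\subseteq\Ge^p$. It is \emph{defined by index symmetries} if it
consists of all tensors invariant under some group of permutations of the
indices; in that case it contains $\Sy^p$. The laws coupling two state spaces
form the space $\EE_1\otimes\EE_2$ of \emph{coupling tensors}. The self-adjoint
laws on one state space form the symmetric square $\EE\otimes^S\EE$, the space of
\emph{proper tensors}.

\subsection{Symmetry classes of even-order tensor spaces}

Let $x,y,z$ be the coordinates on $\RR^3$ and put $w=x+iy$. The rotations about
the $z$-axis and the half-turn about the $y$-axis are
\[
r_\theta:(w,z)\mapsto(e^{i\theta}w,z),\qquad s:(w,z)\mapsto(-\bar w,-z).
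\]
We use the following subgroups of $\sot$.
\begin{description}
\item[Planar groups] $\sod=\{r_\theta\}$ and $\ode=\sod\cup\sod s$; for $m\geq1$,
$\ZZ_m=\langle r_{2\pi/m}\rangle$ and $\DD_m=\ZZ_m\cup\ZZ_m s$. Thus $\ZZ_1$ is
trivial, and $\DD_1$ is conjugate to $\ZZ_2$.
\item[Polyhedral groups] the group $\OO$ of signed permutation matrices of
determinant one; its subgroup $\TT$, where the permutation is even; and the
rotation group $\II$ of a regular icosahedron centred at the origin, which is
isomorphic to the simple group $\mathfrak{A}_5$.
\end{description}
We write $[H]$ for the conjugacy class of $H$, and $\Cl(V)$ for the set of
classes of stabilizers of vectors in a representation $V$. For $n\geq3$, put
\begin{align*}
\Cmin(2n)&=\{[\ZZ_1],\dots,[\ZZ_{2n-2}],[\DD_2],\dots,[\DD_{2n}],
[\ode],[\TT],[\OO],[\II],[\sot]\},\\
\Cmax(2n)&=\Cmin(2n)\cup\{[\ZZ_{2n-1}],[\ZZ_{2n}],[\sod]\}.
\end{align*}
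These sets have $4n+2$ and $4n+5$ elements. The next three theorems are those of
\cite{OA13}, the first being the main one.

\begin{thmI}
Let $\Te^{2n}$ be a tensor space with $n\geq3$. Then
\[
\Cl(\Te^{2n})=
\begin{cases}
\Cl(\Sy^{2n})=\Cmin(2n)&\text{if $\Te^{2n}$ is EH},\\
\Cl(\Ge^{2n})=\Cmax(2n)&\text{otherwise}.
\end{cases}
\]
\end{thmI}

\begin{thmII}
If $\EE_1,\EE_2$ are state spaces of orders $p,q\geq1$ with $p+q=2n$, then
$\Cl(\EE_1\otimes\EE_2)=\Cl(\Ge^{2n})$.
\end{thmII}

\begin{thmIII}
If $\EE$ is a state space of order $p\geq3$ defined by index symmetries, then
$\Cl(\EE\otimes^S\EE)=\Cl(\Ge^{2p})$.
\end{thmIII}

The two orders left out of Theorem~I behave as follows.

\begin{prop}\label{prop:low}
\textup{(a)} The only tensor spaces of order two are $\Sy^2$ and $\Ge^2$, and
\[
\Cl(\Sy^2)=\{[\DD_2],[\ode],[\sot]\},\qquad
\Cl(\Ge^2)=\Cl(\Sy^2)\cup\{[\ZZ_1],[\ZZ_2],[\sod]\}.
\]
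\textup{(b)} The classes of a tensor space $\Te^4$ are
\[
[\ZZ_1],\ [\ZZ_2],\ [\DD_2],\ [\DD_3],\ [\DD_4],\ [\ode],\ [\OO],\ [\sot],
\]
together with $[\ZZ_3],[\ZZ_4],[\sod]$ if $\Te^4$ is not EH, and with $[\TT]$ if
$\alpha_3\geq1$. In particular $\Sy^4$ has eight classes and $\Ge^4$ has twelve.
\end{prop}

\begin{rem}
The dichotomy is announced in \cite[\S2.2]{OA13} with no condition on $n$, and
proved in \cite[\S6.1]{OA13} for $n\geq3$. It is false for $n=2$. The tensors with
$T_{ijkl}=T_{jkli}$ form a tensor space of dimension $(81+3+9+3)/4=24$. Besides
$\Sy^4$, of dimension $15$, this space contains the copy of $\HH^1$ formed by the
tensors
\[
\delta_{ij}a_{kl}+\delta_{jk}a_{li}+\delta_{kl}a_{ij}+\delta_{li}a_{jk},
\qquad a_{ij}=-a_{ji}.
\]
The six remaining dimensions leave no room for $\HH^3$, so there are eleven
classes.
\end{rem}

\subsection{Second strain-gradient elasticity}

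In Mindlin's theory the strain and its second gradient lie in state spaces of
orders two and four, both defined by index symmetries. As found in \cite{OA13},
Theorem~II gives $17$ classes for the sixth-order tensor that couples them, and
Theorem~III gives $21$ for the eighth-order stiffness. The proofs below give the
harmonic components of a tensor in each class.

\section{Mathematical framework}\label{s:frame}

\subsection{Isotropy groups and classes}

The \emph{symmetry group} of a vector $t$ in a representation of $\sot$ is the
closed subgroup $\Sigma_t=\{g: g\cdot t=t\}$. Since
$\Sigma_{g\cdot t}=g\Sigma_tg^{-1}$, a class $[H]$ belongs to $\Cl(V)$ exactly
when $H=\Sigma_t$ for some $t\in V$. In a direct sum,
$\Sigma_{(t,t')}=\Sigma_t\cap\Sigma_{t'}$. The classes of a stable subspace of
$V$ are classes of $V$. Our first quoted fact is the list of closed subgroups
\cite[Ch.~XIII]{GSS88}.

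\begin{itemize}
\item[(F1)] Up to conjugacy, the proper closed subgroups of $\sot$ are the planar
and polyhedral groups above. Among them $\ode$, $\OO$ and $\II$ are maximal, and
$\II$ contains a conjugate of $\TT$.
\end{itemize}

\subsection{Irreducible spaces}

Identify $\Sy^k$ with the real forms (homogeneous polynomials) of degree $k$ in
$x,y,z$, with the action $g\cdot f=f\circ g^{-1}$. Put $\rho=x^2+y^2+z^2$. The
other two facts are the harmonic decomposition and the Clebsch--Gordan rule
\cite{GSS88,Ste94}.

\begin{itemize}
\item[(F2)] $\Sy^k=\HH^k\oplus\rho\,\Sy^{k-2}$, the last term being zero for
$k<2$. The space $\HH^k$ is irreducible of dimension $2k+1$. Every
finite-dimensional real representation of $\sot$ is a direct sum of such spaces,
with uniquely determined multiplicities.
\item[(F3)] $\HH^p\otimes\HH^q\simeq\bigoplus_{k=|p-q|}^{p+q}\HH^k$.
\end{itemize}

By (F2), $\Sy^{2n}\simeq\HH^0\oplus\HH^2\oplus\dots\oplus\HH^{2n}$. By (F3) and
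induction, $\Ge^p=\Ge^{p-1}\otimes\HH^1$ contains $\HH^p$ once, nothing of higher
order, and also $\HH^{p-1}$ if $p\geq2$. Hence $\Sy^{2n}$ is EH, $\Ge^{2n}$ is
not, and every tensor space satisfies
\begin{equation}\label{eq:dec}
\Te^{2n}\simeq\bigoplus_{k=0}^{2n}\alpha_k\HH^k,\qquad
\alpha_{2n}=1,\qquad \alpha_k\geq1\ \text{ for even }k\leq 2n.
\end{equation}

Using (F2), \emph{we regard $\HH^k$ as the space of forms of degree $k$ modulo
$\rho$}, so that traces never need to be subtracted. Since $\rho$ is an
irreducible polynomial, a product of $k$ nonzero real linear forms is a nonzero
element of $\HH^k$.

\section{Isotropy classes of harmonic tensors}\label{s:harm}

\subsection{A single harmonic tensor}

Let $\pm v_1,\dots,\pm v_6$ be the vertices of the icosahedron, and put
\begin{align*}
A&=\bigl(x^2-(y+z)^2\bigr)\bigl(x^2-(y-z)^2\bigr)
  =x^4+y^4+z^4-2(x^2y^2+y^2z^2+z^2x^2),\\
B&=(x^2-y^2)(y^2-z^2)(z^2-x^2),\qquad
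J=\prod_{j=1}^{6}\langle v_j,(x,y,z)\rangle .
\end{align*}

\begin{lem}\label{lem:single}
The following harmonic tensors have the groups shown:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c|c|c|}
\hline
h& z^k,\ k\geq2\text{ even}& z^k,\ k\text{ odd}& xyz& A& B& J\\ \hline
\text{order}&k&k&3&4&6&6\\ \hline
\Sigma_h&\ode&\sod&\TT&\OO&\TT&\II\\ \hline
\end{array}
\]
\end{lem}

\begin{proof}
Each $h$ is a product of real linear forms, so it is nonzero. Each is preserved
up to sign by a maximal group $M$:
\begin{itemize}
\item $M=\ode$: the rotations $r_\theta$ fix $z^k$, and $s$ multiplies it by
$(-1)^k$.
\item $M=\OO$: an element of $\OO$ fixes $A$, and multiplies $xyz$ and $B$ by the
signature of its permutation.
\item $M=\II$: the factors of $J$ are permuted up to sign, so $J$ is multiplied
by a homomorphism $\II\to\{\pm1\}$. This is trivial because
$\II\simeq\mathfrak{A}_5$.
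\end{itemize}
The rotations preserving the line $\RR h$ form a closed group containing $M$. By
irreducibility this group is not $\sot$, so it is $M$. Thus $\Sigma_h$ consists
of the elements of $M$ that act with the sign $+$.
\end{proof}

For $0\leq m\leq k$ and $c\in\mathbb{C}$, put
\[
u^k_m(c)=z^{k-m}\operatorname{Re}(\bar c\,w^m)\in\HH^k .
\]

\begin{lem}\label{lem:coord}
Every element of $\HH^k$ can be written uniquely as $\sum_{m=0}^k u^k_m(c_m)$,
with $c_0$ real and $c_1,\dots,c_k$ complex. In these coordinates $\ode$ acts by
\begin{equation}\label{eq:act}
r_\theta: c_m\mapsto e^{im\theta}c_m,\qquad s: c_m\mapsto(-1)^k\,\overline{c_m}.
\end{equation}
\end{lem}

\begin{proof}
Modulo $\rho$ we have $w\bar w=-z^2$, so every monomial of degree $k$ in
$w,\bar w,z$ reduces to $\pm z^{k-m}w^m$ or $\pm z^{k-m}\bar w^m$. Taking real
parts gives the expansion. It is unique because $\dim\HH^k=2k+1$. Substitution
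gives \eqref{eq:act}.
\end{proof}

We call $c_m$ the coordinate of \emph{weight} $m$.

\subsection{Direct sums}

Let $N\geq2$ be even. The first lemma produces the finite planar groups, and the
second shows that it produces all we need.

\begin{lem}\label{lem:planar}
\textup{(a)} For $1\leq m\leq N$ and $k\geq1$, the group of
$\bigl(u^N_m(1),z^k\bigr)\in\HH^N\oplus\HH^k$ is $\DD_m$ if $k$ is even, and
$\ZZ_m$ if $k$ is odd.

\textup{(b)} For $1\leq m\leq N-2$, the group of
$\bigl(u^N_m(1),u^{N-2}_m(i),z^2\bigr)\in\HH^N\oplus\HH^{N-2}\oplus\HH^2$ is
$\ZZ_m$.
\end{lem}

\begin{proof}
(a) The group of $z^k$ is $\ode$ or $\sod$ according to the parity of $k$. Both
$r_\theta$ and $r_\theta s$ send $u^N_m(1)$ to $u^N_m(e^{im\theta})$, so they fix
it exactly when $r_\theta\in\ZZ_m$.

(b) By (a), the two outer components together have group $\DD_m$. The middle one
is fixed by $\ZZ_m$ and changes sign under $s$.
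\end{proof}

\begin{lem}\label{lem:exclude}
Let $V=\bigoplus_{k=0}^N\alpha_k\HH^k$.

\textup{(a)} If $m>N$, neither $[\ZZ_m]$ nor $[\DD_m]$ belongs to $\Cl(V)$.

\textup{(b)} If $N\geq4$, $\alpha_N=1$ and $V$ is EH, none of $[\ZZ_{N-1}]$,
$[\ZZ_N]$, $[\sod]$ belongs to $\Cl(V)$.
\end{lem}

\begin{proof}
Take the coordinates of Lemma~\ref{lem:coord} on each summand. If $r_{2\pi/m}$
fixes $t\in V$, then by \eqref{eq:act} the weight of every nonzero coordinate of
$t$ is a multiple of $m$.

(a) For $m>N$ only weight $0$ remains, so $\Sigma_t$ contains $\sod$ and is
infinite.

(b) Suppose that $\Sigma_t$ is one of the three groups. It contains $r_{2\pi/m}$
for some $m\in\{N-1,N\}$. As $2m>N$, only the weights $0$ and $m$ remain. The
coordinates of weight $0$ are real. There is just one coordinate of weight $m$,
because $\alpha_N=1$ and $\alpha_{N-1}=0$. We can make it real by replacing $t$
with a suitable $r_\theta\cdot t$, which does not change $\Sigma_t$. Now all
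coordinates are real and all orders are even, so $s$ fixes $t$ by \eqref{eq:act}.
This contradicts $\Sigma_t\subseteq\sod$.
\end{proof}

\section{Isotropy classes of constitutive tensors}\label{s:const}

Throughout this section $N=2n$.

\subsection{Tensor spaces of order at least six}

\begin{proof}[Proof of Theorem I]
By \eqref{eq:dec}, $\Te^N$ contains $\HH^2\oplus\HH^4\oplus\dots\oplus\HH^N$, and
the orders $N$, $N-2$, $2$ are distinct. Lemmas~\ref{lem:single}
and~\ref{lem:planar} therefore give the following elements of $\Te^N$, in which
all components not shown are zero:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|}
\hline
\text{group}&\text{tensor}\\ \hline\hline
\sot,\ \ode,\ \OO,\ \TT,\ \II& 0,\ z^2,\ A,\ B,\ J\ \text{ respectively}\\ \hline
\DD_m,\quad 2\leq m\leq N&\bigl(u^N_m(1),z^2\bigr)\\ \hline
\ZZ_m,\quad 1\leq m\leq N-2&\bigl(u^N_m(1),u^{N-2}_m(i),z^2\bigr)\\ \hline
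\end{array}
\]
Thus $\Cmin(N)\subseteq\Cl(\Te^N)$. By (F1) and Lemma~\ref{lem:exclude}(a), the
only other candidates are $[\ZZ_{N-1}]$, $[\ZZ_N]$ and $[\sod]$. If $\Te^N$ is
EH, Lemma~\ref{lem:exclude}(b) excludes all three. Otherwise $\Te^N$ has a
summand $\HH^k$ with $k$ odd, and they are realized by
$\bigl(u^N_{N-1}(1),z^k\bigr)$, $\bigl(u^N_N(1),z^k\bigr)$ and $z^k$. The first
case includes $\Sy^N$ and the second includes $\Ge^N$.
\end{proof}

\subsection{Orders two and four}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
(a) Since $\Ge^2\simeq\Sy^2\oplus\HH^1$, there is no intermediate stable space.
The spectral theorem gives $\Cl(\Sy^2)$. If a tensor has a nonzero component in
$\HH^1$, its group is conjugate to a closed subgroup of $\sod$, hence to $\ZZ_1$,
$\ZZ_2$ or $\sod$ by Lemma~\ref{lem:exclude}(a). These are the groups of
$(u^2_1(1),z)$, $(u^2_2(1),z)$ and $z$.

(b) The proof of Theorem~I applies except at two points: there may be only one
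copy of $\HH^2$ for Lemma~\ref{lem:planar}(b), and $B,J$ are not available. So we
must reconsider $\ZZ_1,\ZZ_2,\TT,\II$.

The pair $(u^4_1(1),z^2)$ has group $\DD_1$, which gives $[\ZZ_2]$. The pair
$(u^4_1(1)+u^4_2(i),z^2)$ has trivial group, since $\ode$ acts on each coordinate
separately and $s$ changes the sign of the new one.

Now let $t$ be fixed by $\TT$, and view its components as harmonic polynomials of
degree at most four. Invariance under the diagonal matrices of $\TT$ forces the
three exponents of each monomial to have the same parity. Invariance under cyclic
permutations of $x,y,z$ then leaves only combinations of
\[
1,\qquad\rho,\qquad xyz,\qquad x^4+y^4+z^4,\qquad x^2y^2+y^2z^2+z^2x^2 .
\]
All of these except $xyz$ are fixed by $\OO$. Hence $\Sigma_t=\TT$ if $t$ has a
nonzero component of order three, and $\Sigma_t\supseteq\OO$ otherwise. So
$[\TT]$ occurs exactly when $\alpha_3\geq1$. The class $[\II]$ never occurs,
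because $\II$ strictly contains a conjugate of $\TT$ but contains no conjugate of
$\OO$.
\end{proof}

\subsection{Coupling and proper tensor spaces}

\begin{proof}[Proof of Theorem II]
By (F3), $\EE_1\otimes\EE_2\supseteq\HH^p\otimes\HH^q$ contains a copy of
\[
W=\HH^N\oplus\HH^{N-1}\oplus\HH^{N-2}.
\]
If $\EE_1$ and $\EE_2$ are defined by index symmetries, their product contains
$\Sy^p\otimes\Sy^q\supseteq\Sy^N$. It is then a tensor space with
$\alpha_{N-1}\geq1$, and Theorem~I or Proposition~\ref{prop:low} gives the
result.

For arbitrary state spaces, it suffices to realize every class of $\Ge^N$ in $W$.
For $N=2$ we have $W\simeq\Ge^2$. For $N\geq4$, the planar classes are given by
$z^k$ and $(u^N_m(1),z^k)$ with $k\in\{N-1,N-2\}$. If $N=4$, the polyhedral
classes are given by $A$ and $xyz$.

Let $N\geq6$, and let $K$ be the form of degree ten defined like $J$, with the
face centres of the icosahedron in place of its vertices. The proof of
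Lemma~\ref{lem:single} applies unchanged to the nonconstant products $A^a$,
$A^aB$ and $J^aK^b$ ($a,b\geq0$), whose groups are therefore $\OO$, $\TT$ and
$\II$. One of the numbers $N,N-2$ has the form $4a$ and the other has the form
$4a+6$. At least one has the form $6a+10b$, since every even number from $6$ on
does, except $8$ and $14$. So all three polyhedral classes occur in $W$.
\end{proof}

\begin{proof}[Proof of Theorem III]
As $\EE\supseteq\Sy^p$, the space $\EE\otimes^S\EE$ contains $\Sy^{2p}$ and is a
tensor space. Moreover $\EE$ contains $\HH^p\oplus\HH^{p-2}$, so its symmetric
square contains a copy of $\HH^p\otimes\HH^{p-2}$. For $p\geq3$ this contains
$\HH^3$, by (F3). The space is thus not EH, and Theorem~I applies.
\end{proof}

\section{Conclusion}

The symmetry classes of even-order tensors follow from the list of closed
subgroups of $\sot$, the harmonic decomposition and a few explicit polynomials.
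The proof also explains the dichotomy. In an even-harmonic space of order
$2n\geq4$, a tensor with a $(2n-1)$-fold or $2n$-fold axis carries at most one
phase, and a single phase can be rotated away, which reveals a half-turn. Any
harmonic summand of odd order allows the axis to be oriented, and this destroys
the half-turn.

\end{document}
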